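\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Blow-up conditions for inequalities with $\varphi$-Laplacian]
{A Short Proof of Blow-up Conditions for Differential Inequalities with
$\varphi$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear inequalities, $\varphi$-Laplacian, Unbounded domains,
Keller--Osserman condition}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the two theorems of A.~A.~Kon'kov on
the absence of non-trivial non-negative solutions of the problem
$$
    {\mathcal L}_\varphi u \ge F (x, u) \quad \mbox{in } \Omega,
    \quad
    u |_{\partial \Omega} = 0,
$$
where $\Omega \subset {\mathbb R}^n$ is open and unbounded and
${\mathcal L}_\varphi$ is the $\varphi$-Laplacian. Both theorems follow from
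a single stronger one, which needs no convexity assumption and only one
integral condition on the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction}

Consider the problem
\begin{equation}
    {\mathcal L}_\varphi u \ge F (x, u) \quad \mbox{in } \Omega,
    \quad
    u |_{\partial \Omega} = 0
    \label{1.1}
\end{equation}
in a non-empty unbounded open set $\Omega \subset {\mathbb R}^n$, $n \ge 2$.
Here $F \ge 0$, the function $\varphi$ is an increasing bijection of
$[0, \infty)$ onto itself, and
$$
    {\mathcal L}_\varphi u = \operatorname{div} a (\nabla u),
    \quad
    a (\xi) = \frac{\varphi (|\xi|)}{|\xi|} \xi,
    \quad
    a (0) = 0.
$$
The monotonicity of $\varphi$ and the Cauchy--Schwarz inequality give
\begin{equation}
    (a (\xi) - a (\zeta)) \cdot (\xi - \zeta) > 0
    \quad
    \mbox{for } \xi \ne \zeta.
    \label{1.2}
\end{equation}
We write $B_r = \{ |x| < r \}$, $S_r = \{ |x| = r \}$, and
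$t_+ = \max \{ t, 0 \}$. The subscript $loc$ on a space of functions on
$\Omega$ means membership in that space on $\Omega \cap B_r$ for every $r$.

Conditions under which such inequalities have only the trivial solution are
called blow-up conditions. They go back to Keller~\cite{Keller} and
Osserman~\cite{Osserman}; for quasilinear operators,
see~\cite{BMPR, K2007, K2015, MRS}. For problem~\eqref{1.1},
Kon'kov~\cite{K} proved two theorems of this kind, restated below as
Theorem~\ref{t2.2}. His argument starts from a growth estimate for the
maximum of $u$ on balls. It then divides the annuli into two classes,
according to whether the maximum doubles across them, derives a different
integral estimate for each class, and combines the two. It takes nine lemmas,
among them a Kato-type inequality and an integral inequality for convex
functions quoted from another paper.

The proof given here takes two lemmas and uses only elementary properties of
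Sobolev functions. The first lemma is a version of the growth
estimate~\cite[Lemma~3.3]{K}, which we obtain from one test function. In the
second lemma we apply it on shells whose width is proportional to the
integrand of the Keller--Osserman condition, evaluated at the current
maximum. With this width, the relative gain of the maximum has a lower bound
that does not depend on the maximum itself. One telescoping sum then covers
slow and fast growth together.

The iteration of growth lemmas is an old method, see~\cite{Landis, KL}, and
this width is the usual Keller--Osserman length. Recent Keller--Osserman
estimates obtained by iteration are~\cite[Lemma~3.3]{K2015}
and~\cite[Proposition~16]{SS}. There, as in~\cite{K}, the radii are those at
which the maximum grows by a fixed factor. What we add is the observation
that prescribing the width instead removes the need for the two classes of
annuli.

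Our definitions and standing assumptions are those of~\cite{K}. A weak
solution of~\eqref{1.1} is a function
$u \in W_{1, loc}^1 (\Omega) \cap L_{\infty, loc} (\Omega)$ with the
following properties. The functions $F (x, u)$ and
$\varphi (|\nabla u|) |\nabla u|$ belong to $L_{1, loc} (\Omega)$; we have
$\gamma u \in \mathring W_1^1 (\Omega)$ for every
$\gamma \in C_0^\infty ({\mathbb R}^n)$; and
\begin{equation}
    - \int_\Omega a (\nabla u) \cdot \nabla h \, dx
    \ge
    \int_\Omega F (x, u) h \, dx
    \label{1.3}
\end{equation}
whenever $0 \le h \in \mathring W_1^1 (\Omega) \cap L_\infty (\Omega)$
vanishes outside some ball and
$\varphi (|\nabla u|) |\nabla h| \in L_1 (\Omega)$.

There are numbers $r_0 > 0$ and $\sigma > 1$ such that, for each $r \ge r_0$,
the sphere $S_r$ meets $\Omega$ and
\begin{equation}
    F (x, t) \ge f (r) g (t)
    \quad
    \mbox{for } x \in \Omega, \; r / \sigma < |x| < \sigma r, \; t > 0.
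    \label{1.4}
\end{equation}
Here $0 \le f \in L_{\infty, loc} ([r_0, \infty))$, while
$g \in L_{\infty, loc} (0, \infty)$ has a positive infimum on each compact
subset of $(0, \infty)$. The functions $\psi = \varphi^{-1}$ and $g$ are
almost semi-multiplicative, that is,
\begin{equation}
    \psi (s t) \le L \psi (s) \psi (t),
    \quad
    g (s t) \le L g (s) g (t),
    \quad
    s, t > 0,
    \label{1.5}
\end{equation}
for some constant $L > 0$. Finally, put
$$
    \eta (t) = \frac{t}{\psi (1 / t)},
    \quad
    t > 0.
$$
This is an increasing bijection of $(0, \infty)$ onto itself, and
$\eta (t) / t$ is also increasing.

\section{Main results}

\begin{theorem}\label{t2.1}
Suppose that
\begin{equation}
    \int_1^\infty
    \eta^{-1} \left( \frac{t}{\psi (g (t))} \right)
    \frac{dt}{t}
    <
    \infty
    \label{2.1}
\end{equation}
and
\begin{equation}
    \int_{r_0}^\infty
    \frac{dr}{\psi \left( \frac{1}{r f (r)} \right)}
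    =
    \infty.
    \label{2.2}
\end{equation}
Then every non-negative weak solution of~\eqref{1.1} vanishes a.e.
in~$\Omega$.
\end{theorem}

\begin{theorem}[{\cite[Theorems~2.1 and~2.2]{K}}]\label{t2.2}
Suppose that~\eqref{2.1} holds together with one of the following conditions:

{\rm (i)} $\eta$ is convex and
\begin{equation}
    \int_{r_0}^\infty
    \eta \left( \frac{r}{\eta^{-1} (\psi (1 / f (r)))} \right)
    \frac{dr}{r}
    =
    \infty;
    \label{2.3}
\end{equation}

{\rm (ii)} $\int_1^\infty dt / \psi (g (t)) < \infty$ and
\begin{equation}
    \int_{r_0}^\infty
    \min
    \left\{
        \frac{\eta (r)}{r \psi (1 / f (r))},
        \frac{1}{\eta^{-1} (\psi (1 / f (r)))}
    \right\}
    dr
    =
    \infty.
    \label{2.4}
\end{equation}
Then every non-negative weak solution of~\eqref{1.1} vanishes a.e.
in~$\Omega$.
\end{theorem}

\noindent {\bf Remark 1.} The integrands in~\eqref{2.2}--\eqref{2.4} are
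taken to be zero where $f (r) = 0$. We shall see that each of~\eqref{2.3}
and~\eqref{2.4} implies~\eqref{2.2}. Hence the convexity in~(i) and the
convergence condition in~(ii) can be dropped.

\medskip

The proofs are in Section~\ref{proofs}. The two examples below are not used
in them.

\medskip

\noindent {\bf Example 1.} For the $p$-Laplacian, $p > 1$, we have
$\psi (t) = t^{1 / (p - 1)}$ and $\eta (t) = t^{p / (p - 1)}$.
Conditions~\eqref{2.1} and~\eqref{2.2} take the familiar form
(cf.~\cite[Theorem~2.1]{K2015})
$$
    \int_1^\infty (t g (t))^{- 1 / p} \, dt < \infty,
    \quad
    \int_{r_0}^\infty (r f (r))^{1 / (p - 1)} \, dr = \infty.
$$

\medskip

\noindent {\bf Example 2.} Theorem~\ref{t2.1} is strictly stronger than
Theorem~\ref{t2.2}. Take $\varphi (t) = \min \{ t, t^{1/2} \}$, so that
$\psi (t) = \max \{ t, t^2 \}$ and $\eta (t) = \min \{ t^2, t^3 \}$, and
consider
\begin{equation}
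    {\mathcal L}_\varphi u \ge (1 + |x|^2)^{s / 2} |u|^\lambda
    \quad
    \mbox{in } {\mathbb R}^n,
    \quad
    \lambda > 1 / 2,
    \quad
    s < - 1.
    \label{2.5}
\end{equation}
Here $r_0 = 1$, $g (t) = t^\lambda$, and $f (r)$ is a constant multiple of
$r^s$. The integrand in~\eqref{2.1} is $t^{(1 - 2 \lambda) / 3 - 1}$,
so~\eqref{2.1} holds. For large $r$, the integrand in~\eqref{2.2} is a
multiple of $r^{2 s + 2}$. Thus~\eqref{2.5} has no non-trivial non-negative
weak solutions if $s \ge - 3 / 2$. The integrands in~\eqref{2.3}
and~\eqref{2.4} are $O (r^{2 s + 1})$, so Theorem~\ref{t2.2} does not apply.

The number $- 3 / 2$ cannot be lowered for all $\lambda > 1 / 2$ at once.
Indeed, if $s < - 3 / 2$ and $1 / 2 < \lambda \le - 1 - s$, then
$u = (1 + |x|^2)^{1/2}$ solves~\eqref{2.5}, because $|\nabla u| < 1$ and
${\mathcal L}_\varphi u = \Delta u \ge (n - 1) / u \ge u^{s + \lambda}$.

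\section{Proof of Theorems~\ref{t2.1} and~\ref{t2.2}}\label{proofs}

Assume~\eqref{2.1}, and let $u \ge 0$ be a weak solution of~\eqref{1.1} that
does not vanish a.e. The function
$$
    M (r) = \operatorname*{ess\,sup}_{\Omega \cap B_r} u,
    \quad
    r > r_0,
$$
is finite and non-decreasing, and $M (r_*) > 0$ for some $r_* > r_0$. The
letters $c$ and $C$ stand for positive constants, possibly different at each
occurrence, which depend only on $n$, $\sigma$, $\varphi$, $g$, and
$M (r_*)$. Put
$$
    k (t) = \eta^{-1} \left( \frac{t}{\psi (g (t))} \right),
    \quad
    K (m) = \int_m^\infty k (t) \frac{dt}{t},
    \quad
    q (r) = \frac{r}{\psi \left( \frac{1}{r f (r)} \right)},
$$
with $q (r) = 0$ if $f (r) = 0$.

We first note some consequences of~\eqref{1.5}. The function $g$ is bounded,
and not only essentially bounded, on compact subsets of $(0, \infty)$: in the
inequality $g (t) \le L g (s) g (t / s)$ one may choose $s \in [1, 2]$
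outside any given null set. So $k$ is bounded above and away from zero on
such sets, and $K$ is finite. Using~\eqref{1.5} again, we get
\begin{equation}
    c g (m) \le g (t) \le C g (m),
    \quad
    m / 2 \le t \le 2 m.
    \label{3.1}
\end{equation}
Also, a constant factor in the argument of $\psi$ changes its value by at
most a constant factor. For $m \le t \le 2 m$ it follows, with some
$c \le 1$, that
$$
    \eta (k (t)) \ge c \eta (k (m)) \ge \eta (c k (m)),
$$
where the second inequality holds because $\eta (t) / t$ increases. Thus
$k (t) \ge c k (m)$ for these $t$, and integration gives
\begin{equation}
    K (m) - K ((1 + \theta) m) \ge c \theta k (m),
    \quad
    m > 0,
    \;
    0 \le \theta \le 1.
    \label{3.2}
\end{equation}

\begin{lemma}\label{l3.1}
Let $r \ge r_*$, $\delta > 0$, and $\mu > 0$. Suppose that
$F (x, u (x)) \ge n \mu$ for almost all $x \in \Omega$ such that
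$r < |x| < r + \delta$ and $u (x) > M (r) / 2$. Then
$$
    M (r + \delta) - M (r)
    \ge
    \frac{\delta}{2} \psi \left( \frac{\mu \delta}{2} \right).
$$
\end{lemma}

\begin{proof}
The $C^1$ function
$$
    w (x) = \int_0^{(|x| - r)_+} \psi (\mu s) \, ds
$$
vanishes in $B_r$ and is at least $(\delta / 2) \psi (\mu \delta / 2)$ on
$S_{r + \delta}$. The vector field
$a (\nabla w) = \mu (|x| - r)_+ x / |x|$ is Lipschitz. Its divergence is zero
in $B_r$ and equals $\mu (n - (n - 1) r / |x|) \le n \mu$ for $|x| > r$.

If the conclusion fails, there are $l \in (M (r) / 2, M (r))$ and
$R \in (r, r + \delta)$ such that $l + w > M (r + \delta)$ for $|x| \ge R$.
Choose $\gamma \in C_0^\infty (B_{r + \delta})$ with $0 \le \gamma \le 1$ and
$\gamma = 1$ on $B_R$, and set
$$
    h = (\gamma u - l - w)_+,
    \quad
    E = \{ x \in \Omega : h (x) > 0 \}.
$$
Then $h = (u - l - w)_+$ in $\Omega \cap B_R$ and $h = 0$ a.e. outside $B_R$.
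Hence $\nabla h = \nabla u - \nabla w$ a.e. on $E$ and $\nabla h = 0$ a.e.
off~$E$.

The bounded function $h$ is admissible in~\eqref{1.3}. Indeed, $\gamma u$ is
the $W_1^1$-limit of functions $z_j \in C_0^\infty (\Omega)$ supported in a
fixed ball. Since $l + w > 0$, the Lipschitz functions $(z_j - l - w)_+$ have
compact support in $\Omega$. They converge to $h$ in $W_1^1$, so
$h \in \mathring W_1^1 (\Omega)$. Moreover,
$\varphi (|\nabla u|) |\nabla h| \in L_1 (\Omega)$, because $\nabla w$ is
bounded on $B_R$ and $\varphi (t) \le \varphi (1) + t \varphi (t)$.

Using~\eqref{1.3} for $u$ and integration by parts for $w$, we find
$$
    \int_E
    (a (\nabla u) - a (\nabla w)) \cdot (\nabla u - \nabla w) \, dx
    \le
    \int_E
    (\operatorname{div} a (\nabla w) - F (x, u)) h \, dx
    \le
    0.
$$
The last inequality holds because $F \ge 0$ and $u > l > M (r) / 2$ on $E$.
By~\eqref{1.2}, $\nabla h = 0$ a.e. The extension of $h$ by zero belongs to
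$W_1^1 ({\mathbb R}^n)$, so $h = 0$. Thus $u \le l < M (r)$ a.e. in
$\Omega \cap B_r$, contrary to the definition of $M (r)$.
\end{proof}

\begin{lemma}\label{l3.2}
For every $\rho \ge r_*$,
$$
    K (M (\rho)) - K (M (\sigma \rho)) \ge c \min \{ 1, q (\rho) \}.
$$
\end{lemma}

\begin{proof}
We may assume that $f (\rho) > 0$. Write $\alpha = \min \{ 1, q (\rho) \}$.
By~\eqref{3.2} with $\theta = 1$, we have $k (m) \le C K (M (r_*))$ for all
$m \ge M (r_*)$. So there is a constant $\varepsilon > 0$, independent of
$\rho$, with $\varepsilon k (m) \le (\sigma - 1) / 2$ for these $m$. Given
$r \in [\rho, (1 + \sigma) \rho / 2]$, put
$$
    m = M (r),
    \quad
    \delta = \varepsilon \rho k (m),
$$
so that $r + \delta \le \sigma \rho$. We claim that, with some $c \le 1$,
\begin{equation}
    M (r + \delta) \ge (1 + c \alpha) m.
    \label{3.3}
\end{equation}
This is clear if $M (r + \delta) > 2 m$. Otherwise, \eqref{1.4}
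and~\eqref{3.1} allow us to apply Lemma~\ref{l3.1} with
$\mu = c f (\rho) g (m)$. Abbreviating $f (\rho)$, $g (m)$, $k (m)$ to $f$,
$g$, $k$, we obtain
$$
    M (r + \delta) - m \ge c \rho k \, \psi (\rho f k g).
$$
Now apply~\eqref{1.5} to the product
$g = (\rho f k g) \cdot k^{-1} \cdot (\rho f)^{-1}$. It gives
$$
    L^2 \rho k \, \psi (\rho f k g)
    \ge
    \psi (g) \frac{k}{\psi (1 / k)} \frac{\rho}{\psi (1 / (\rho f))}
    =
    \psi (g) \eta (k) q (\rho)
    =
    m q (\rho),
$$
and~\eqref{3.3} follows.

Since $K$ decreases and $k (m) = \delta / (\varepsilon \rho)$,
inequalities~\eqref{3.2} and~\eqref{3.3} imply
\begin{equation}
    K (M (r)) - K (M (r + \delta)) \ge c \alpha \frac{\delta}{\rho}.
    \label{3.4}
\end{equation}
Start from $r = \rho$ and repeat the step $r \mapsto r + \delta$ as long as
$r \le (1 + \sigma) \rho / 2$. The steps are bounded away from zero, since
$k$ has a positive infimum on $[M (\rho), M (\sigma \rho)]$. The process
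therefore stops, at a point of $((1 + \sigma) \rho / 2, \sigma \rho]$. The
sum of the steps exceeds $(\sigma - 1) \rho / 2$, so adding the
inequalities~\eqref{3.4} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.1}]
Suppose that a non-trivial solution $u \ge 0$ exists, and let
$N (\rho) = K (M (\rho))$. This function is non-negative and non-increasing,
so $N (\rho) - N (\sigma \rho) \to 0$ as $\rho \to \infty$. By
Lemma~\ref{l3.2}, there is $R \ge r_*$ such that
$q (\rho) \le C (N (\rho) - N (\sigma \rho))$ for all $\rho \ge R$. Hence,
for every $T > R$,
$$
    \int_R^T q (\rho) \frac{d\rho}{\rho}
    \le
    C
    \left(
        \int_R^{\sigma R} N (\rho) \frac{d\rho}{\rho}
        -
        \int_T^{\sigma T} N (\rho) \frac{d\rho}{\rho}
    \right)
    \le
    C N (R) \ln \sigma.
$$
As $q$ is essentially bounded on $[r_0, R]$, this contradicts~\eqref{2.2}.
\end{proof}

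\begin{proof}[Proof of Theorem~\ref{t2.2}]
Let $f (r) > 0$ and $s = \eta^{-1} (\psi (1 / f (r)))$. By~\eqref{1.5}, we
have $\eta (r / s) \eta (s) \le L \eta (r)$, and therefore
$$
    \frac{1}{L} \eta \left( \frac{r}{s} \right)
    \le
    \frac{\eta (r)}{\psi (1 / f (r))}
    =
    \frac{r}{\psi (1 / r) \psi (1 / f (r))}
    \le
    L q (r).
$$
Thus the integrands in~\eqref{2.3} and~\eqref{2.4} are at most constant
multiples of $q (r) / r$, which is the integrand in~\eqref{2.2}. In both
cases~\eqref{2.2} holds and Theorem~\ref{t2.1} applies.
\end{proof}

\end{document}
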